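# A Jordan theorem for commuting squares and a finite criterion for finite depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawahigashi showed that a finite-dimensional commuting square has finite depth exactly when it comes from a Morita equivalence of unitary fusion categories. We prove that the simple objects of these categories have dimension bounded in terms of the inclusion graphs alone, whatever the depth. We deduce that, for fixed graphs, finite depth is equivalent to finitely many polynomial equations together with the condition that one explicit unitary matrix has finite order. The global index is bounded by a polynomial in that order. We also show that commuting squares of arbitrary depth produce only countably many bimodule categories.

## 1. Results

A *square* is a nondegenerate commuting square $A_{00}\subset A_{01},A_{10}\subset A_{11}$ of finite-dimensional C\*-algebras, with connected inclusion graphs and the Markov trace. Basic constructions give subfactors $A_{0,\infty}\subset A_{1,\infty}$ and $A_{\infty,0}\subset A_{\infty,1}$. Let $\mathcal C$ and $\mathcal D$ be the categories of $A_{0,\infty}$-bimodules and $A_{\infty,0}$-bimodules that they generate. Cutting down by a projection of $A_{00}$, as in [K], does not change these categories.

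### Previous results

- Sato [S1] proved that one subfactor has finite depth if and only if the other does. In [S2] he constructed such squares from Morita equivalences.
- Kawahigashi [K] proved that a slight generalization of Sato's construction gives every finite-depth square. He deduced that only countably many squares produce a given finite-depth subfactor.
- Bisch and Nicoară [BN, Theorem 1.1] proved that fixing the four algebras, the inclusion matrices *and a bound on the depth* leaves finitely many squares up to isomorphism. These are all defined over a number field. Hall and Nicoară [HN] gave explicit counts at depth at most two.
- For complex Hadamard matrices there are arithmetic necessary conditions for finite depth: integrality of certain eigenvalues [Mo], and finite order of an associated block matrix [BN, Theorem 1.2].

For fixed graphs the depth can be finite and arbitrarily large, as the $4\times4$ Hadamard matrices show. Our results hold uniformly over all depths, and include a sufficient arithmetic condition.

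### New results

Fix the four graphs. Squares are then described by bi-unitary connections $W$, which form a real algebraic set.

Consider closed paths that start at a vertex of $A_{00}$, take $2k$ steps on the graph of $A_{00}\subset A_{10}$, and then take $2l$ steps on the graph of $A_{00}\subset A_{01}$. The connection rewrites such a path as a combination of paths with the two parts in the opposite order. Moving the base point restores the original order. The composite is a unitary matrix $U_{k,l}(W)$.

**Theorem 1.** *Fix the four graphs. There are constants $J,n,C$ and real polynomials $f_1,\dots,f_s$ in the real and imaginary parts of $W$ such that the following are equivalent.*

*(a) $W$ has finite depth, or equivalently, by [K], it comes from Sato's construction.*

*(b) All simple objects of $\mathcal C$ and $\mathcal D$ have dimension at most $J$, and the matrices $U_{k,l}(W)$ have uniformly bounded finite orders.*

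*(c) $f_1(W)=\dots=f_s(W)=0$, and the single matrix $U_{n,n}(W)$ has finite order.*

*In this case the global index is at most $Ce^C$, where $e$ is the order of $U_{n,n}(W)$. The equations $f_i(W)=0$ alone imply the dimension bound in (b).*

Thus, within their Zariski closure, the finite-depth connections are exactly those for which $U_{n,n}$ has finite order. The proof does not compute the constants or the equations.

**Corollary 2.**

1. *Suppose two finite-depth subfactors of index at most $\delta$ are Morita equivalent through a bimodule category with at most $r$ simple objects. Then the simple objects of their fusion categories have dimension at most a constant $J(r,\delta)$.*
2. *Let a finite-dimensional Hopf C\*-algebra be generated by the coefficients of an $a$-dimensional unitary corepresentation. Suppose the tensor powers of some $b$-dimensional representation contain all irreducible representations. Then the irreducible representations have dimension bounded in terms of $a$ and $b$.*
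3. *A square whose simple bimodules have unbounded dimensions, such as the $A_\infty$ square of [BC], has a Zariski open neighbourhood consisting of infinite-depth squares.*
4. *Fix the four algebras, the graphs and an integer $g$. Up to isomorphism, only finitely many finite-depth squares have a connection with entries in a number field of degree at most $g$.*

In part 1 the bound on $r$ is needed, as the Jones subfactors of type $A_n$ show. For group algebras, part 2 is equivalent by [IP] to Jordan's theorem for finite linear groups with a bounded number of generators. Part 4 needs no bound on the depth.

**Theorem 3.** *The categories $\mathcal C$ and $\mathcal D$ of all squares, of finite or infinite depth, fall into countably many unitary tensor equivalence classes.*

The main work is the bound $J$. Laurent's theorem on torsion points produces arcs of connections along which all eigenvalues of all $U_{k,l}$ rotate at constant speed. On such an arc, comparing $U_{k,l}$ with its powers forces equality in a triangle inequality. That equality bounds the dimensions.

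## 2. Crossings

### Diagrams

Let $I$ be a finite set with positive weights $\mu_i$ satisfying $\sum\mu_i^2=1$. Let $\mathcal H$ be the category of finite-dimensional $I\times I$-graded Hilbert spaces, with product
$$(AB)(i,k)=\bigoplus_jA(i,j)\otimes B(j,k).$$
The cup $1\to A\bar A$ has component $\sum_j(\mu_j/\mu_i)^{1/2}\sum_a a\otimes\bar a$ at $i$, where $a$ runs over an orthonormal basis of $A(i,j)$. These cups give the usual planar diagram calculus.

For every object $A$ we use, $\mu$ is a left and right eigenvector of the matrix $(\dim A(i,j))$. Call the eigenvalue $d(A)$. Both $A$-circles equal $d(A)$, and
$$d(A)\le\dim A\le d(A)/\min_i\mu_i^2.\tag{1}$$
The normalized trace on $\operatorname{End}(A)$ is
$$\operatorname{tr}T=d(A)^{-1}\sum_{i,j}\mu_i\mu_j\operatorname{Tr}T(i,j).$$
It defines $\langle S,T\rangle=\operatorname{tr}(S^*T)$ and the norm $\|\cdot\|_2$. Closing an $A$-strand on the left or right and dividing by $d(A)$ gives the trace-preserving partial traces $\operatorname{tr}^L_A$ and $\operatorname{tr}^R_A$.

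Fix symmetrically self-dual objects $X,Y$ whose dimension matrices are irreducible with Perron–Frobenius vector $\mu$. Draw them as unoriented strands. A **crossing** is a unitary $u:XY\to YX$ whose quarter-turn rotations equal $u^*$. Crossings form a real algebraic set $\mathcal X$. They satisfy the second Reidemeister move in every position.

A square gives a crossing as follows. Take $I$ to be the vertex set of $A_{00}$, with $\mu$ proportional to its trace vector. Let $X$ and $Y$ be spanned by the paths of length two from $I$ to $I$ on the two graphs at $A_{00}$. Path reversal gives the self-dualities. Four reflected copies of $W$ form the connection $u(W)$ of the doubled square. Bi-unitarity and the reflection rule say that $u(W)$ is a crossing [EK, Chapter 11]. The map $W\mapsto u(W)$ is real polynomial.

### The two categories

For $B=Y^l$, let $u_B:XB\to BX$ be the iterated crossing. A map $T:B\to B'$ between powers of $Y$ is **flat** if
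$$u_{B'}(1\otimes T)=(T\otimes1)u_B.$$
After adding summands and direct sums, the flat maps form a rigid C\*-tensor category $\mathcal D(u)$ with simple unit. The dimension matrix of each object commutes with that of $X$, so it has $\mu$ as a left and right eigenvector. The categorical dimension is $d$. Exchanging $X$ and $Y$ defines $\mathcal C(u)$.

For $u=u(W)$, Ocneanu compactness identifies these categories with $\mathcal D$ and $\mathcal C$, up to the convention on opposites; see [EK, Theorem 11.15] and [AH, Theorem 3].

We omit identity tensor factors when they are clear. The Reidemeister move gives
$$\operatorname{tr}_X^L\big(u_B^*(1_B\otimes S)u_B\big)=1_B\otimes\operatorname{tr}_X^L S\qquad(S\in\operatorname{End}(XB')).\tag{2}$$

### Transfer operators

Put $V(B)=\operatorname{Hom}_{\mathcal H}(1,B)$. For $v\in V(B)$ define
$$\rho_Bv=\operatorname{tr}_X^R\big(u_B(1\otimes v)\big),\qquad \partial_Bv=u_B(1\otimes v)-v\otimes1.$$
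The operator $\rho_B$ encircles $v$ with a normalized $X$-loop. Its adjoint has the same diagram. So $\rho_B$ is a self-adjoint contraction, and
$$1-\rho_B=\tfrac12\partial_B^*\partial_B.\tag{3}$$
Its fixed vectors are therefore the flat vectors. After bending strands, the same operator acts on maps $T:B\to B'$ as
$$\Phi(T)=\operatorname{tr}^L_X\big(u_{B'}^*(T\otimes1)u_B\big),$$
and its fixed points are the flat maps.

Let $u_{k,B}:X^kB\to BX^k$ be the iterated crossing. Define $U_{k,B}$ on $V(X^kB)$ by applying $u_{k,B}$ and then rotating the $X$-strands back to the left. Put $U_{k,l}=U_{k,Y^l}$.

Use the orthonormal bases of the spaces $V(A)$ consisting of vectors $\mu_i^{-1}a$ with $a\in A(i,i)$. In these bases the weights cancel and rotation is the flip, so $U_{k,l}$ is the matrix of Section 1. If $\sigma_j$ denotes the cyclic shift of $V(B^j)$, then
$$\operatorname{Tr}U_{k,B}^{\,j}=d(X)^k\operatorname{Tr}\big(\sigma_j\rho_{B^j}^{\,k}\big).\tag{4}$$
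Indeed, both sides equal
$$\sum_{a,b}\ \prod_{t\in\mathbb Z/j}\langle b_{t+1}\otimes a_{t+1},\,u_{k,B}(a_t\otimes b_t)\rangle.$$
Symmetrically, $\operatorname{Tr}U_{k,l}=d(Y)^l\operatorname{Tr}\big((\rho'_{X^k})^l\big)$, where $\rho'$ encircles with a $Y$-loop. For Hadamard matrices this symmetry appears in [Ba].

**Lemma 4.** *If the union of the spectra of the $\rho_B$, $B\in\mathcal D(u)$, has $s<\infty$ elements, then every simple object of $\mathcal C(u)$ occurs in some $X^k$ with $k<s$.*

*Proof.* Let $f=\sum c_it^i$ be monic of degree $s$ and annihilate every $d(X)\rho_B$. By (4), $\sum_ic_i\operatorname{Tr}U_{k+i,l}=0$. Divide by $d(Y)^l$ and take Cesàro means in $l$. This gives
$$\sum_ic_i\dim\operatorname{Hom}_{\mathcal C(u)}(1,X^{k+i})=0\qquad(k\ge0).$$
Give the Grothendieck ring the inner product in which the simple objects are orthonormal. Then $f([X])$ is orthogonal to all powers of $[X]$, hence to itself. So $f([X])=0$, which proves the claim. ∎

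Lemma 4 and its mirror image recover Sato's theorem: $\mathcal C(u)$ is a fusion category if and only if $\mathcal D(u)$ is. We then call $u$ **finite**.

**Lemma 5.** *If $u$ is finite, there is $N\ge1$ with $U_{k,B}^N=1$ for all $k$ and $B$.*

*Proof.* Write $\mathcal C=\mathcal C(u)$. The inclusion $\mathcal C\to\mathcal H$ preserves cups. It has a right adjoint, which is a $\mathcal C$-bimodule functor. Let $Z$ be the image of $B$ under this adjoint. The crossings $AB\to BA$ are natural and multiplicative in $A\in\mathcal C$, so they give $Z$ a half-braiding.

We have
$$V(AB)\cong\operatorname{Hom}_{\mathcal C}(1,AZ)\cong\operatorname{Hom}_{\mathcal C}(\bar A,Z).$$
The operation of crossing and then rotating $A$ back is natural in $A$. By Yoneda's lemma it is composition with an endomorphism of $Z$. Evaluate it on $\mathrm{id}_Z$, taking $\bar A=Z$. The result is a self-crossing of $Z$ with one side closed, which is the twist of $Z$ in the Drinfeld centre or its inverse.

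The centre of a unitary fusion category is modular [Mü]. The twist of a modular category has finite order by Vafa's theorem [Et]. ∎

The next lemma follows the pattern of Burnside's theorem on linear groups of bounded exponent.

**Lemma 6.** *Suppose all simple objects of $\mathcal D(u)$ have dimension at most $J$, and $U_{k,l}^N=1$ for all $k,l$. Then $u$ is finite. The global dimension of $\mathcal D(u)$ is at most $CN^C$, where $C$ depends only on $X,Y,J$.*

*Proof.* By (1), all simple $B$ satisfy $\dim B\le J'$ for a constant $J'$. The spectrum of $\rho_B$ is determined by the numbers $\operatorname{Tr}U_{k,B}$ with $0\le k\le J'$. Each is a sum of boundedly many $N$-th roots of unity. So Lemma 4 applies with $s\le C_1N^{C_1}$, and $u$ is finite.

Suppose simple objects $B,B'$ have the same underlying graded Hilbert space and $\|u_B-u_{B'}\|\le1/(2s)$. Then $\|u_{k,B}-u_{k,B'}\|\le1/2$ for $k<s$. These crossings are natural for maps in $\mathcal C(u)$, so Lemma 4 extends the estimate to all $k$. Hence $\|\Phi^k(1)-1\|\le1/2$ for all $k$. The Cesàro limit of $\Phi^k(1)$ is a nonzero flat map $B\to B'$, so $B\cong B'$.

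Thus the simple objects give $1/(2s)$-separated subsets of boundedly many unitary groups of bounded size. There are at most $C_2s^{C_2}$ of them, and each has dimension at most $J$. ∎

## 3. Deforming a crossing

The gauge group $G$ consists of pairs $(g,g')$ of unitaries on $X,Y$ whose tensor squares fix the cups. It acts isometrically on $\mathcal X$ by
$$u\mapsto(g'\otimes g)u(g\otimes g')^*.$$
This action preserves both categories up to equivalence, and the spectra of the $U_{k,l}$.

An *arc* is a real-analytic map $\theta\mapsto u(\theta)\in\mathcal X$ on an open interval containing $0$. It is **horizontal** if $\dot u$ is everywhere orthogonal to the gauge orbit for $\operatorname{Re}\langle\cdot,\cdot\rangle$. Tangent vectors normalized in this way also occur in Nicoară's isolation arguments; see [HN].

If the orbit dimension is constant along an arc, the arc can be made horizontal. Write the projection of $\dot u$ onto the orbit as $a(\theta)\cdot u$, with $a(\theta)\in\operatorname{Lie}G$ analytic. Solve $\dot\gamma=-\gamma a$ with $\gamma(0)=1$, and replace $u$ by $\gamma\cdot u$.

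Call a map **persistent** if it is flat for every $\theta$. Persistent maps define a rigid C\*-tensor category $\mathcal P$, contained in every $\mathcal D_\theta:=\mathcal D(u(\theta))$. For $B\in\mathcal P$ put
$$H_B=-i\,u_B^*\dot u_B\in\operatorname{End}(XB).$$
These operators are self-adjoint, and persistent maps intertwine them.

**Lemma 7.** *On a horizontal arc the following hold.*

*(i) For $B\in\mathcal P$, we have $\operatorname{tr}^L_XH_B=0$ and $\operatorname{tr}^R_X(u_BH_Bu_B^*)=0$. Also $\operatorname{tr}^R_YH_Y=0$ and $\operatorname{tr}^L_Y(uH_Yu^*)=0$.*

*(ii) Given $B,B'\in\mathcal P$, for all $\theta$ outside a closed discrete set, every map $B\to B'$ that is flat at $\theta$ is persistent.*

*Proof.* (i) Put $h_B=\operatorname{tr}_X^L(u_B^*\dot u_B)$ and $h_B'=\operatorname{tr}_X^R(\dot u_Bu_B^*)$. An $X$-circle laid across a $B$-strand equals $d(X)1_B$. Differentiating its two crossings gives $h_B+h_B'=0$. By (2),
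$$h_{BB'}=h_B\otimes1+1\otimes h_{B'}.$$
The cup $1\to YY$ is persistent, so $h_{YY}$ kills it. As $h_Y$ is skew-adjoint, this says that $(0,h_Y)\in\operatorname{Lie}G$. Horizontality gives
$$0=\operatorname{Re}\langle(h_Y\otimes1)u-u(1\otimes h_Y),\dot u\rangle=\operatorname{Re}\langle h_Y,h_Y'-h_Y\rangle=-2\|h_Y\|_2^2.$$
So $h$ and $h'$ vanish on all powers of $Y$ and their persistent summands. Exchanging $X$ and $Y$ gives the remaining assertions.

(ii) The flat maps are the kernel of an analytic matrix, whose rank is maximal outside a closed discrete set. On a subinterval of maximal rank, let $T(\theta)$ be an analytic section of the kernel. Differentiating the flatness equation gives
$$u_{B'}^*(\dot T\otimes1)u_B-1\otimes\dot T=i\big(H_{B'}(1\otimes T)-(1\otimes T)H_B\big).$$
Apply $\operatorname{tr}_X^L$ and use (i). We get $\Phi(\dot T)=\dot T$, so $\dot T$ is flat. The kernel is therefore constant on the subinterval. By analyticity it consists of persistent maps. Comparing dimensions proves the claim at every point of maximal rank. ∎

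**Lemma 8.** *On a horizontal arc, fix $B\in\mathcal P$ and $\theta_1$. Let $\lambda_1,\dots,\lambda_r$ be the eigenvalues of the form $v\mapsto\|H_B(\theta_1)(1\otimes v)\|_2^2$ on the vectors that are flat at $\theta_1$. Then the eigenvalues of $\rho_B(\theta_1+\eta)$ that tend to $1$ as $\eta\to0$ are*
$$1-\tfrac12\lambda_t\eta^2+o(\eta^2),\qquad 1\le t\le r.$$

*Proof.* At $\theta_1$ we have $\dot\partial v=iu_BH_B(1\otimes v)$. Hence, by Lemma 7(i),
$$\langle\partial w,\dot\partial v\rangle=i\langle w,(\operatorname{tr}_X^LH_B)v\rangle-i\langle w,\operatorname{tr}_X^R(u_BH_Bu_B^*)v\rangle=0.$$
Split $V(B)$ into $\ker\partial(\theta_1)$ and its orthogonal complement. The first diagonal block of $(\partial^*\partial)(\theta_1+\eta)$ is $\eta^2$ times the stated form, plus $O(\eta^3)$. The off-diagonal blocks are $O(\eta^2)$. The second diagonal block is bounded below by a positive constant. Taking the Schur complement and using (3) proves the claim. ∎

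**Lemma 9.** *Let $R$ be a finite direct sum of powers of $X$. Let $w:RY\to YR$ be unitary, with iterates $w_r:RY^r\to Y^rR$. Given $\alpha:XY\to YR$ and $\gamma:RY\to YX$, put*
$$F_r=(1_{Y^{r+1}}\otimes\gamma)(1_Y\otimes w_r\otimes1_Y)(\alpha\otimes1_{Y^{r+1}}).$$
*If the Cesàro means of $\|F_r\|_2^2$ tend to zero, then $F_r=0$ for all $r\ge0$.*

*Proof.* Put
$$a=\operatorname{tr}^L_Y(\alpha\alpha^*),\qquad g=\operatorname{tr}^R_Y(\gamma^*\gamma),\qquad \Psi(x)=\operatorname{tr}_Y^L\big(w(x\otimes1)w^*\big).$$
Then $\|F_r\|_2^2=c\operatorname{tr}(g\Psi^r(a))$, with $c>0$ independent of $r$.

The map $\Psi$ is positive and contracts $\|\cdot\|_2$. The equality case of this contraction shows that its fixed points form the \*-algebra $\{x:w(x\otimes1)=(1\otimes x)w\}$. So the Cesàro means of $\Psi^r$ converge to the trace-preserving expectation $E$ onto that algebra.

The hypothesis gives $\operatorname{tr}(gE(a))=0$. Since $E$ is a faithful expectation in finite dimensions, $a\le c'E(a)$ for some $c'$. Thus $\Psi^r(a)\le c'E(a)$, and $\operatorname{tr}(g\Psi^r(a))=0$ for every $r$. ∎

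## 4. The dimension bound along a linear arc

Call an arc **linear** if, for every $k,l$, the eigenvalues of $U_{k,l}(\theta)$, with multiplicity, are functions $\zeta e^{ia\theta}$ with $\zeta$ constant and $a\in\mathbb Q$.

**Proposition 10.** *Consider a horizontal linear arc with $u(0)$ finite. Let $D$ be the global dimension of $\mathcal D_0$. Choose $m$ so that every simple object of $\mathcal D_0$ occurs in some $Y^t$ with $t\le m$. Then every simple object of $\mathcal P$, and hence of every $\mathcal D_\theta$, has dimension at most $D^{3/2}d(Y)^m$.*

*Proof.* Unless a parameter is shown, $H$ and the word "flat" refer to $\theta=0$.

Let $E_0$ and $E_{\mathcal P}$ be the trace-preserving expectations onto the flat and the persistent endomorphisms. Tensoring with an identity and taking a partial trace are adjoint operations, and both preserve flatness and persistence. So both operations commute with $E_0$ and $E_{\mathcal P}$.

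For $B\in\mathcal P$ define
$$L_B=\operatorname{tr}_X^L(H_B^2),\qquad \Delta_B=E_0L_B,\qquad Q_B=E_{\mathcal P}L_B,\qquad q(B)=\operatorname{tr}H_B^2.$$
The three operators are positive and natural for persistent maps. If $B$ is simple in $\mathcal P$, then $Q_B=q(B)1$.

For a product $B=B_1\cdots B_j$, the Leibniz rule gives $H_B=\sum_tH^{(t)}$. Here $H^{(t)}$ is $H_{B_t}$ conjugated by the crossing of the preceding factors. For a nonzero flat projection $p\in\operatorname{End}(B)$, put
$$\omega_p=\frac{\operatorname{tr}(p\,\cdot)}{\operatorname{tr}p},\qquad \|S\|_p=\frac{\|S(1_X\otimes p)\|_2}{\|p\|_2}.$$
By (2),
$$\|H_B\|_p^2=\omega_p(\Delta_B),\qquad\|H^{(t)}\|_p^2=\omega_p(1\otimes\Delta_{B_t}\otimes1).\tag{5}$$
If $p$ is persistent, we may replace $\Delta$ by $Q$ in (5). For a flat unit vector $v$ we write $\|S\|_v=\|S\|_{vv^*}$, which equals $\|S(1\otimes v)\|_2$. The analogue of (5) holds at every parameter.

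### Step 1. Rescaling the parameter

Take $N$ from Lemma 5 for $u(0)$. Let $B$ be simple in $\mathcal P$, and let $\lambda$ be an eigenvalue of $\Delta_B$ on the flat vectors of $B$. We prove two statements.

**(A)** For $j=N+1$, there is a flat unit vector $v\in V(B^j)$ with $\|H_{B^j}\|_v^2=j^2\lambda$.

**(B)** $\lambda\le q(B)$.

The space $V(X^kB)$ is a constant invariant subspace for some $U_{k,l}(\theta)$. So the eigenvalues of $U_{k,B}(\theta)$ also have the form $\zeta e^{ia\theta}$, and $\zeta^N=1$. The function
$$\tau_k(\theta)=d(X)^{-k}\sum\zeta e^{ia\theta}$$
is defined on all of $\mathbb R$ and equals $\operatorname{Tr}\rho_B(\theta)^k$ on our interval.

By Newton's identities, each $\tau_k$ is a polynomial in $\tau_1,\dots,\tau_{\dim V(B)}$. These identities extend to $\mathbb R$ by analyticity. As the slopes $a$ are rational, all the $\tau_k$ have a common period $\beta>0$.

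Let $j\equiv1\pmod N$ be positive, and let $\theta_1\in\{0,\beta/j\}$ lie in the interval. Since $\zeta^j=\zeta$, formula (4) gives, for small $\eta$ and all $k\ge1$,
$$\begin{aligned}\operatorname{Tr}\rho_B(j\eta)^k&=\tau_k(j\theta_1+j\eta)\\&=d(X)^{-k}\operatorname{Tr}U_{k,B}(\theta_1+\eta)^j\\&=\operatorname{Tr}\big(\sigma_j\rho_{B^j}(\theta_1+\eta)^k\big).\end{aligned}$$
Sequences $(\nu^k)_{k\ge1}$ with distinct nonzero $\nu$ are linearly independent. Hence every nonzero eigenvalue of $\rho_B(j\eta)$ is an eigenvalue of $\rho_{B^j}(\theta_1+\eta)$.

Apply Lemma 8 to both operators. We obtain a unit vector $v\in V(B^j)$, flat at $\theta_1$, with
$$\|H_{B^j}(\theta_1)\|_v^2=j^2\lambda.$$
Taking $\theta_1=0$ proves (A).

Now take $\theta_1=\beta/j$ with $j$ large. By Lemma 7(ii), $B$ is simple in $\mathcal D_{\theta_1}$. So (5) at $\theta_1$ gives $\|H^{(t)}(\theta_1)\|_v^2=\operatorname{tr}H_B(\theta_1)^2$ for every $t$. The triangle inequality yields $\lambda\le\operatorname{tr}H_B(\theta_1)^2$. Letting $j\to\infty$ proves (B).

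Put $K_B=\Delta_B-Q_B$. Decomposing into simple objects of $\mathcal P$, we conclude from (B) that
$$\langle v,K_Bv\rangle\le0\qquad\text{for all }B\in\mathcal P\text{ and all flat }v\in V(B).\tag{6}$$

### Step 2. The operator $K$ vanishes

The variance estimate in this step is in the spirit of Erschler and Ozawa's work on harmonic cocycles [EO].

Put $c=\max_{t\le m}\|H_{Y^t}\|$, and let $B$ be simple in $\mathcal P$. Choose a simple $\mathcal D_0$-summand $S$ of the top eigenspace of $\Delta_B$. Choose $t\le m$ with $\bar S\subset Y^t$. There is then a flat unit vector $v\in V(S\bar S)\subset V(BY^t)$. By (5) and (6),
$$\|\Delta_B\|^{1/2}-c\le\|H_{BY^t}\|_v\le q(B')^{1/2}$$
for some simple $\mathcal P$-summand $B'$ of $BY^t$. If $p$ is the projection onto $B'$, then
$$q(B')^{1/2}=\|H_{BY^t}\|_p\le q(B)^{1/2}+c.$$
Writing $q=q(B)$, we obtain $\|\Delta_B\|^{1/2}\le q^{1/2}+2c$. Therefore
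$$\|K_B\|_2^2=\operatorname{tr}\Delta_B^2-q^2\le q\|\Delta_B\|-q^2\le4cq^{3/2}+4c^2q.$$
Averaging over the simple summands of $Y^l$ gives
$$\|K_{Y^l}\|_2^2\le\operatorname{tr}\big(4cQ_{Y^l}^{3/2}+4c^2Q_{Y^l}\big).\tag{7}$$

Define
$$\Omega_r=\operatorname{tr}_X^L\big(H^{(1)}H^{(r+2)}+H^{(r+2)}H^{(1)}\big)\in\operatorname{End}(Y^{r+2}).$$
By (2), $L_{Y^l}$ is the sum of the $l$ translates of $L_Y$ and, for each $0\le r\le l-2$, the $l-r-1$ translates of $\Omega_r$. We have $\|\Omega_r\|\le2\|H_Y\|^2$.

Closing the last strand of $\Omega_r$ gives zero, because $\operatorname{tr}_Y^RH_Y=0$. Closing the first strand also gives zero: move the first crossing around the trace over $XY$ and use $\operatorname{tr}_Y^L(uH_Yu^*)=0$. Consequently, all the translates of the $\Omega_r$ are orthogonal to one another and to every operator acting on a single strand. The same is true for $E_0\Omega_r-E_{\mathcal P}\Omega_r$ in place of $\Omega_r$.

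It follows that $\|Q_{Y^l}\|_2\le\|L_{Y^l}\|_2=O(l)$. By (7) and Hölder's inequality,
$$\sum_{r=0}^{l-2}(l-r-1)\|E_0\Omega_r-E_{\mathcal P}\Omega_r\|_2^2\le\|K_{Y^l}\|_2^2=O(l^{3/2}).$$
So $\|E_0\Omega_r-E_{\mathcal P}\Omega_r\|_2^2$ tends to zero in Cesàro mean.

Fix $\theta$ and put
$$F_r=u_{Y^{r+2}}(\theta)(1\otimes E_0\Omega_r)-(E_0\Omega_r\otimes1)u_{Y^{r+2}}(\theta).$$
Since $E_{\mathcal P}\Omega_r$ is persistent, $\|F_r\|_2\le2\|E_0\Omega_r-E_{\mathcal P}\Omega_r\|_2$.

We check that $F_r$ has the form in Lemma 9. As $u(0)$ is finite, the self-adjoint operators $\Phi$ at $0$ have only finitely many eigenvalues in total. Hence $E_0=f(\Phi)$ for one polynomial $f$ independent of $r$. So $F_r$ is a fixed linear combination of diagrams. In each diagram a fixed number of parallel $X$-strands cross the middle $r$ strands of $Y$, each using either $u(0)$ or $u(\theta)$. The parts at the first and last $Y$-strands do not depend on $r$. Take $R$ to be the direct sum of these bundles of $X$-strands.

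Lemma 9 gives $F_r=0$. Since $\theta$ was arbitrary, $E_0\Omega_r$ is persistent and equals $E_{\mathcal P}\Omega_r$. Thus $K_{Y^l}$ is the sum of the translates of $K_Y$.

Let $S\in\mathcal D_0$ be an eigenspace of $K_Y$, with eigenvalue $\kappa$. In a fusion category, some positive power of any nonzero object contains the unit [EGNO, Chapter 3]. So some $S^l$ contains a nonzero flat vector, and (6) gives $l\kappa\le0$. Since $\operatorname{tr}K_Y=0$, we get $K_Y=0$. We have proved
$$\Delta_B=q(B)1\qquad\text{for every simple }B\in\mathcal P.\tag{8}$$

### Step 3. A first-order category

For $s\in\{-1,0,1\}$, let $Y[s]$ be a copy of $Y$ that crosses $X$ by $u(s\theta)$. Between words in these three strands, consider the maps that satisfy the flatness equation up to $O(\theta^2)$. These are the maps that are flat at $0$ and intertwine the corresponding operators $H$.

Such maps are closed under composition, adjoints and tensor products, and they include the cups of each $Y[s]$. Adding summands and direct sums gives a rigid C\*-tensor category $\mathcal J$ with simple unit and dimension function $d$.

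Each $B\in\mathcal P$ gives objects $B[s]$, with operator $sH_B$. Each simple $T\in\mathcal D_0$ gives a simple object $T[0]$, with operator $0$.

We claim that *if $B$ is simple in $\mathcal P$, then $B[1]$ and $B[-1]$ are simple in $\mathcal J$.*

Their endomorphisms correspond to flat vectors $v\in V(B\bar B)$ with $H_{B\bar B}(1\otimes v)=0$. Suppose such a vector has a nonzero component in a simple $\mathcal P$-summand $B'$. By (8), $q(B')=0$, so $H_{B'}=0$. Then $\dot U_{k,B'}(0)=0$ for all $k$, so all the slopes $a$ of these matrices vanish.

By (4), the spectrum of $\rho_{B'}(\theta)$ is constant. Thus $B'$ has a nonzero flat vector at every $\theta$, and Lemma 7(ii) gives $B'\cong1$ in $\mathcal P$. The unit occurs exactly once in $B\bar B$, which proves the claim.

### Step 4. Equality in the triangle inequality

First let $B$ be a simple object of $\mathcal P$ that has a nonzero flat vector. Put $q=q(B)$ and $j=N+1\ge2$.

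By (A) and (8), there is a flat unit vector $v\in V(B^j)$ with $\|\sum_tH^{(t)}\|_v=j\sqrt q$. By (5) and (8), each $\|H^{(t)}\|_v$ equals $\sqrt q$. So the vectors $H^{(t)}(1\otimes v)$ all coincide, and
$$\langle v,(\Delta_{BB}\otimes1)v\rangle=\|H^{(1)}+H^{(2)}\|_v^2=4q.$$
By (8), some simple $\mathcal P$-summand $S$ of $BB$ has $q(S)\ge4q$. Let $p$ be its projection. On $XBB$ we have
$$\|H^{(1)}\|_p=\|H^{(2)}\|_p=\sqrt q,\qquad\|H^{(1)}+H^{(2)}\|_p\ge2\sqrt q.$$
Hence
$$H^{(1)}(1\otimes p)=H^{(2)}(1\otimes p)=\tfrac12H_{BB}(1\otimes p).$$
The right side is self-adjoint, because $p$ is persistent. So $1\otimes p$ commutes with both $H^{(1)}$ and $H^{(2)}$. Thus $p$ is an endomorphism in $\mathcal J$ of both $B[1]B[-1]$ and $B[1]B[0]$.

*In $B[1]B[-1]$,* the operator $H^{(1)}-H^{(2)}$ vanishes on the range of $1\otimes p$. So the range of $p$ is a sum of objects $T[0]$ with $T$ simple in $\mathcal D_0$. The objects $B[\pm1]$ are simple and have equal dimension. By Frobenius reciprocity, $T[0]$ therefore occurs in their product at most $d(T)$ times. Hence
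$$d(S)\le\sum_Td(T)^2=D.$$

*In $B[1]B[0]$,* choose a simple summand $S'$ of the range of $p$. It occurs in $B[1]T[0]$ for some simple $T\in\mathcal D_0$. By Frobenius reciprocity, the simple object $B[1]$ occurs in $S'\,\bar T[0]$. Hence
$$d(B)\le d(S')d(T)\le d(S)\sqrt D\le D^{3/2}.$$

Finally, let $B$ be any simple object of $\mathcal P$. For some $t\le m$, the object $BY^t$ has a nonzero flat vector. So does one of its simple $\mathcal P$-summands $B'$. Since $B\subset B'Y^t$, we get $d(B)\le D^{3/2}d(Y)^m$. ∎

## 5. The Zariski closure of the finite crossings

We use the torsion case of Laurent's theorem [L]: *an irreducible subvariety of $(\mathbb C^\times)^r$ with a Zariski dense set of torsion points is a translate of a subtorus by a torsion point.*

**Proposition 11.** *There are integers $J,n,C_0$, depending only on $X,Y$, such that every $u\in\mathcal X$ in the Zariski closure of the finite crossings has the following properties.*

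*(i) All simple objects of $\mathcal C(u)$ and $\mathcal D(u)$ have dimension at most $J$.*

*(ii) If $U_{k,l}^e=1$ for all $k,l\le n$, then $U_{k,l}^{C_0e}=1$ for all $k,l$.*

*Proof.* Use real coordinates on $\mathcal X$, and take the Zariski closure of the finite crossings in the complexified coordinate space. It suffices to treat one of its finitely many irreducible components $\mathcal V$.

The finite crossings in $\mathcal V$ are Zariski dense in it. So $\mathcal V$ is defined over $\mathbb R$, and $\mathcal V(\mathbb R)\subset\mathcal X$. The entries of each $U_{k,l}$ and of its inverse extend to regular functions on $\mathcal V$.

**The eigenvalues have finite multiplicative rank.** Let $\Lambda$ be the set of eigenvalues of all the $U_{k,l}$ in an algebraic closure of $\mathbb C(\mathcal V)$. For $\lambda_1,\dots,\lambda_r\in\Lambda$, the ring
$$\mathcal O=\mathbb C[\mathcal V][\lambda_1,\dots,\lambda_r]$$
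defines an irreducible variety $\widetilde{\mathcal V}$ that is finite and surjective over $\mathcal V$. The $\lambda_t$ are units in $\mathcal O$.

The points above finite crossings are Zariski dense in $\widetilde{\mathcal V}$. By Lemma 5, the map $\lambda:\widetilde{\mathcal V}\to(\mathbb C^\times)^r$ sends them to torsion points. Laurent's theorem shows that multiplicatively independent $\lambda_t$ are algebraically independent.

We may therefore fix a maximal multiplicatively independent family $\lambda_1,\dots,\lambda_r$, with $r\le\dim\mathcal V$. The map $\lambda$ is dominant. Every element of $\Lambda$ has a positive power that is a Laurent monomial in the $\lambda_t$.

**Linear arcs.** Choose a finite crossing $u_0$ in the nonempty Zariski open subset of $\mathcal V$ over which:

- $\mathcal V$ is smooth and $\widetilde{\mathcal V}\to\mathcal V$ is étale;
- $\lambda$ is a submersion;
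- the infinitesimal gauge action has maximal rank.

Choose a point above $u_0$, so that the $\lambda_t$ become analytic functions near $u_0$. There $\mathcal V(\mathbb R)$ is a real-analytic manifold of dimension $\dim\mathcal V$, and its nonempty open subsets are Zariski dense in $\mathcal V$. On this manifold $|\lambda_t|=1$. Write
$$z_t=\lambda_t/\lambda_t(u_0)=e^{i\varphi_t},\qquad\varphi_t(u_0)=0.$$
The $\varphi_t$ have independent differentials. Extend them to analytic coordinates on a ball centred at $u_0$, contained in the chosen Zariski open set.

The characteristic polynomial of each $U_{k,l}$ divides a product of polynomials $T^m-\lambda^c$, with $m\ge1$ and $c\in\mathbb Z^r$. These split into analytic linear factors on the whole ball. Hence the eigenvalues of $U_{k,l}$ on the ball, with multiplicity, are
$$\zeta e^{i\langle a,\varphi\rangle},\qquad a\in\mathbb Q^r,\quad\zeta^N=1,\tag{9}$$
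where $N$ is given by Lemma 5 at $u_0$.

Every line through the centre with rational direction is thus a linear arc with constant orbit dimension. Make it horizontal and apply Proposition 10. The resulting bound depends only on $u_0$. By (1), there is an integer $J'$ such that, for $u$ in a dense subset of the ball, all simple objects of $\mathcal D(u)$ have Hilbert space dimension at most $J'$.

**This bound is Zariski closed.** On the Hilbert space underlying $Y^l$, consider the grading projections, the matrices obtained from $u_{Y^l}$ by fixing its two $X$-indices, and their adjoints. Their entries are real polynomial functions of $u$. Their commutant is the algebra of flat endomorphisms. So the simple summands of $Y^l$ are the irreducible summands for the \*-algebra that these matrices generate.

By the Amitsur–Levitzki theorem, $M_h(\mathbb C)$ satisfies the standard polynomial identity of degree $2J'$ exactly when $h\le J'$. The dimension bound is therefore equivalent to the vanishing of that identity on all tuples of words in the generators, for all $l$. These are polynomial conditions on $u$. They hold on a Zariski dense subset, hence on all of $\mathcal V(\mathbb R)$.

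This proves (i) for $\mathcal D(u)$. Exchanging $X$ and $Y$ proves it for $\mathcal C(u)$.

**The exponents have bounded denominators.** The field $\operatorname{Frac}\mathcal O$ is finitely generated. So the algebraic closure of $\mathbb C(z_1,\dots,z_r)$ inside it has some finite degree $M$. By (9),
$$\operatorname{Tr}U_{k,l}^N=\sum_bn_bz^b,$$
where $b$ runs over the distinct vectors $Na$ and the $n_b$ are positive integers.

This element lies in $\operatorname{Frac}\mathcal O$, so its degree over $\mathbb C(z)$ is at most $M$. Its conjugates are the sums $\sum n_b\chi(b)z^b$, where $\chi$ runs over the characters of the subgroup of $\mathbb Q^r/\mathbb Z^r$ generated by the $b$. These conjugates are distinct. So that subgroup has order at most $M$, and $M!\,Na\in\mathbb Z^r$.

The characteristic polynomial of $U_{k,l}^{NM!}$ is therefore a product of factors $T-z^c$ with $c\in\mathbb Z^r$. This is an identity in $\mathcal O[T]$, so it holds at every point of $\widetilde{\mathcal V}$.

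Choose $n$ so that each $\lambda_t$ is an eigenvalue of some $U_{k,l}$ with $k,l\le n$. Let $u\in\mathcal V(\mathbb R)$ satisfy the hypothesis of (ii). At a point above $u$ we have $\lambda_t^e=1$, and so $z_t^{eN}=1$. Since $U_{k,l}(u)$ is unitary, $U_{k,l}(u)^{eN^2M!}=1$ for all $k,l$. ∎

## 6. Proofs of the main results

**Proof of Theorem 1.** Take $J,n,C_0$ from Proposition 11. Let the $f_i$ be equations for the Zariski closure of the finite crossings, pulled back along $W\mapsto u(W)$. By Proposition 11(i), they imply the dimension bound.

Lemma 5 gives (a)⇒(c).

For $u=u(W)$, the Jones projections make the unit a flat summand of both $X$ and $Y$. So $U_{k,l}$ is a direct summand of $U_{n,n}$ whenever $k,l\le n$. Proposition 11 now gives (c)⇒(b), with all orders dividing $C_0e$.

Lemma 6 gives (b)⇒(a). Applied with $N=C_0e$, it also gives the bound on the global index. ∎

**Proof of Corollary 2.**

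1. Apply Sato's construction, in the form given in [K], to the sum of all simple objects of the Morita equivalence. The resulting square has at most $r$ vertices at $A_{00}$, and its four graphs have norm at most $\sqrt\delta$. Only finitely many quadruples of connected graphs satisfy these conditions. Apply Theorem 1 to each.

2. Take $I$ to be a point. Let $X$ be the corepresentation plus its conjugate. Let $Y$ be the representation, made into a \*-representation, plus its conjugate. Evaluate the matrix of the corepresentation $X$ in $Y$, and compose with the flip. The result is a crossing, because the antipode is involutive and the standard cups are intertwiners. The coefficients of $X$ generate the algebra, so the flat maps are exactly the intertwiners of representations. The crossing is therefore finite, and Proposition 11(i) applies.

3. At such a square some $f_i$ is nonzero. Every connection at which this $f_i$ is nonzero has infinite depth.

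4. The entries of $U_{n,n}$ are polynomials, with fixed algebraic coefficients, in the entries of $W$ and their conjugates. Its eigenvalues are thus roots of unity of bounded degree, so $e$ is bounded. Theorem 1 bounds the global index, and hence the depth. Finiteness follows from [BN, Theorem 1.1], stated in Section 1. ∎

**Proof of Theorem 3.** There are countably many quadruples of graphs, so fix one. The set $\mathcal X$ is defined over the countable field $\Bbbk=\overline{\mathbb Q}\cap\mathbb R$.

For $u\in\mathcal X$, let $\mathcal V$ be the smallest variety defined over $\Bbbk$ that contains $u$. There are countably many such varieties. By minimality, $u$ is a smooth point of $\mathcal V$, and every matrix of polynomials over $\Bbbk$ attains at $u$ its maximal rank on $\mathcal V$. In particular, at $u$ the gauge orbit has maximal dimension, and each space of flat maps $Y^l\to Y^{l'}$ has minimal dimension.

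Cover the smooth real points of $\mathcal V$ with maximal orbit dimension by countably many analytic coordinate balls. Suppose $u$ and $u'$ determine the same variety and lie in the same ball. Join them by a slightly extended segment, and make this arc horizontal.

The spaces of flat maps have minimal dimension at both points. By Lemma 7(ii), they coincide there with the spaces of persistent maps. Hence $\mathcal D(u)\simeq\mathcal P\simeq\mathcal D(u')$. Only countably many categories $\mathcal D$ therefore occur, and by symmetry the same holds for $\mathcal C$. ∎
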